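# Linear Stability Decides Stochastic Synchronization in Lattices of Pick Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study chains of diffusively coupled maps driven by common additive spatio-temporal noise, when the local map sends the upper half-plane into itself. We prove that the sign of the maximum Lyapunov exponent decides synchronization of the infinite chain, at any coupling strength and noise amplitude. If the exponent is negative, all initial conditions merge, in a time at most logarithmic in the system size. If it is positive, independent replicas stay apart, and finite perturbations spread exactly at the linear velocity. For a chain of tangent maps we reduce the synchronization error, with no approximation, to a multiplicative-noise equation. In that chain a single threshold separates logarithmic from exponential synchronization times.

## Introduction

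Two copies of a chaotic system that receive the same noise may end up on one trajectory. For a single map, Pikovsky related this effect to a negative Lyapunov exponent Λ [1], and general theorems are now available in finite dimension [2,3]. They do not say how the synchronization time grows with the number of degrees of freedom. In extended systems this is the main issue, since linearly stable lattices can have exponentially long transients [4].

Baroni, Livi and Torcini [5] simulated noise-driven coupled map lattices (CMLs) and found two scenarios. In the first (PT1), the velocity V of finite perturbations vanishes together with Λ. In the second (PT2), V remains positive in a range where Λ < 0, and the transition has the exponents of directed percolation. They left open the derivation of a stochastic equation for the error from the CML.

PT1 is now attributed to the multiplicative-noise class, that is, to Kardar–Parisi–Zhang (KPZ) growth against a wall [6–8], and the crossover to PT2 has been studied in effective models [9,10]. The question whether V equals its linear value has its own literature [11,12]. These works rely on simulations and on coarse-graining. To our knowledge, PT1 has not been proved for any family of chaotic CMLs with additive noise.

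Here we prove it, away from the point Λ = 0, for lattices of Pick maps, such as 2x/(1−x²) and g tan x. The results are the following.

- If Λ < 0, **every** pair of initial conditions synchronizes exponentially fast, in a time O(ln L) on a ring of L sites. If Λ > 0, independent replicas of the infinite chain keep a positive density of unsynchronized sites (Theorem 1).
- Almost every finite local perturbation, however large, spreads exactly at the linear velocity (Theorem 2). The regime Λ < 0 < V of PT2 cannot occur.
- Increasing the noise does take the chain from one phase to the other (Proposition 1).
- In a chain of tangent maps the error obeys an exact multiplicative-noise equation. There is one threshold, and beyond it the synchronization time is exponential in L (Theorem 3).

Several ingredients are classical. The inequalities of Section I are those of Loewner and Julia [13], and the preservation of Cauchy laws is studied in [14]. It has been used for ensembles of maps [15] and for low-dimensional synchronization [16]. The closest rigorous work we know concerns random Blaschke products on a single circle [17]. We also borrow fractional moments, and the study of the imaginary part, from localization and polymer theory [18–20]. Our contribution is to carry these tools through the spatial coupling, with estimates that hold as L → ∞.

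Section I deals with single maps, and Section II with the lattice and its indicators. Section III proves the synchronization criterion, Section IV treats the tangent chain, and Section V lists what remains open.

## I. Preliminaries on single Pick maps

We consider the maps

$$f(z)=f_0+\sum_{k=1}^n\frac{a_k}{p_k-z}\qquad\text{or}\qquad f(z)=g\tan z, \tag{1}$$

with f₀ real, distinct real poles p_k, and a_k, g > 0. The tangent has a partial fraction expansion of the same form, with a_k = g and p_k = π(k+½). Put

$$q(z)=\sum_k \frac{a_k}{|z-p_k|^2}.$$

Then Im f(z) = q(z) Im z, so f maps the upper half-plane ℍ into itself. On the real axis q = f′. Applying the Cauchy–Schwarz inequality to the difference quotient of (1) gives

$$|f(z)-f(z')|^2\le q(z)\,q(z')\,|z-z'|^2. \tag{2}$$

For x real and z ∈ ℍ define u(z,x) = |z−x|²/Im z, and set u(x,x) = 0. Note that u ≥ |z−x|. Dividing (2) by Im f(z), we get

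$$u\big(f(z),f(x)\big)\le f'(x)\,u(z,x). \tag{3}$$

So the derivative at x bounds the growth of a perturbation of any size, if size is measured by u.

Let r(z) be the distance from Re z to the nearest pole. Both families satisfy

$$|f(z)|\le C(1+r^{-1}),\qquad C^{-1}(1+|z|)^{-2}\le q(z)\le C(1+r^{-2}). \tag{4}$$

Throughout, C denotes constants that may change from line to line.

Cauchy variables connect complex and real trajectories. Let χ denote a standard Cauchy variable. We say that Y *has parameter z* if it is distributed as Re z + χ Im z.

**Lemma 1.**

(a) Let F: ℍⁿ → ℍ be holomorphic and extend continuously, with real values, to almost every point of ℝⁿ. If the Y_j are independent with parameters z_j ∈ ℍ, then F(Y) has parameter F(z).

(b) If Y has parameter z and x is real, then

$$P(|Y-x|>\Delta)\le \frac{2|z-x|}{\Delta},\qquad P(|Y-x|\le\Delta)\le \frac{3\Delta}{|z-x|}. \tag{5}$$

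(c) Take n independent variables with a common density of bounded variation, and add independent terms hχ_j to them. Their joint law changes by at most Cn√h in total variation.

*Proof.* (a) For ω > 0 the function e^{iωF} is bounded and holomorphic. The Poisson formula in each variable gives E e^{iωF(Y)} = e^{iωF(z)}.

(b) The first bound is trivial unless |z−x| ≤ Δ/2. In that case it follows from P(|χ| > a) ≤ 2/(πa). The second is trivial unless |z−x| ≥ 2Δ. In that case the density on [x−Δ, x+Δ] is at most 4/(π|z−x|).

(c) A shift by a changes the density by at most C min(1,|a|) ≤ C√|a| in L¹, and E|χ|^{1/2} < ∞. ∎

## II. The lattice model and its indicators

The dynamics is that of [5]:

$$\tilde x^t=Ax^t,\qquad x_i^{t+1}=f(\tilde x_i^t)+\sigma\eta_i^{t+1},\qquad (Ax)_i=(1-\varepsilon)x_i+\tfrac{\varepsilon}{2}(x_{i-1}+x_{i+1}). \tag{6}$$

Here i ∈ ℤ, 0 < ε < 1 and σ > 0. A ring of size L corresponds to L-periodic data and noise. The η's are i.i.d., with a density of bounded variation and E|η|^{1/2} < ∞. Uniform, Gaussian and Cauchy noise all qualify.

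An initial condition is any configuration such that Ax⁰ avoids the poles. At later times the poles are avoided almost surely (a.s.). We write 𝓕_t for the σ-field of the initial data and the noise up to time t.

The same rule defines *complex trajectories* z^t with Im z_i^t ≥ 0. Their imaginary part v = Im z obeys

$$v_i^{t+1}=q(\tilde z_i^t)\,(Av^t)_i. \tag{7}$$

The *real companion* ŷ of z starts from Re z_i + χ_i Im z_i, with independent χ_i, and receives the same noise. Condition on everything except the χ's. By Lemma 1(a), ŷ_i^t and (Aŷ^t)_i then have parameters z_i^t and z̃_i^t.

A *path* γ from (i,s) to (j,t) moves by at most one site per step. Its *weight* is

$$\prod_{n=s}^{t-1}A_{\gamma_{n+1}\gamma_n}\,q(\tilde z^{\,n}_{\gamma_{n+1}}).$$

Let M^{s,t}(j,i) be the sum of these weights. For a real trajectory, M^{s,t}(j,i) = ∂x_j^t/∂x_i^s.

**Lemma 2.** For every real or complex trajectory,

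$$P\big(r(\tilde z_i^t)\le\delta\,\big|\,\mathcal F_{t-1}\big)\le C\delta,\qquad E\big[\,|f(\tilde z_i^t)|^{1/2}+q(\tilde z_i^t)^{1/4}\,\big|\,\mathcal F_{t-1}\big]\le C,$$

$$E\big[\,|z_i^t|^{1/2}+q(\tilde z_i^t)^{-1/4}\,\big|\,\mathcal F_{t-2}\big]\le C.$$

Consequently, for the weight ω of any given path of n steps starting at time s,

$$E\Big[\Big(\sum_jM^{s,s+n}(j,i)\Big)^{1/4}\,\Big|\,\mathcal F_{s-1}\Big]\le C^n,\qquad E\big[e^{|\ln\omega|/8}\,\big|\,\mathcal F_{s-2}\big]\le C^n. \tag{8}$$

*Proof.* Re z̃_i^t contains the fresh term σ(1−ε)η_i^t. Its density is bounded. Having bounded variation, it also has summable suprema over the periods of the tangent. This gives the first bound, and the next two follow from (4).

For the first part of (8), expand over the 3ⁿ paths, use (Σa)^{1/4} ≤ Σa^{1/4}, and condition successively. For the second, separate even and odd times by Cauchy–Schwarz before conditioning. ∎

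A *stationary state* is a real solution of (6), defined for all t ∈ ℤ, in which η^{t+1} is independent of the past. Its law is required to be invariant and ergodic under space-time translations.

Such states exist. By Lemma 2, the time-averaged laws obtained from a translation-invariant initial law are tight. Their limits give no mass to the poles, and are therefore invariant. Shift-invariant events are determined by the remote past, so the ergodic components still have independent noise. We do not assume that the stationary state is unique.

The linear indicators are the comoving exponents λ(c) of [11] and their supremum Λ. The next lemma is a standard kind of shape theorem (compare [21]). We prove it because our weights are dependent.

**Lemma 3.** In a stationary state the following hold.

(a) For rational c ∈ (−1,1), t⁻¹ ln M^{0,t}(ct,0) converges a.s. and in L¹ to a constant λ(c), along times with ct ∈ ℤ. The function λ extends to a continuous concave function on (−1,1), and Λ = sup λ is finite.

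(b) Fix K, δ > 0. With probability tending to 1 as T → ∞,

$$\ln M^{s,t}(j,i)\le\Lambda(t-s)+\delta T\quad\text{for all }(i,s),(j,t)\in[-KT,KT]^2,\ s\le t.$$

(c) For c₀ ∈ (−1,1), a.s.,

$$\limsup_{t\to\infty} t^{-1}\ln\max_{j\ge c_0t}M^{0,t}(j,0)\le\sup_{c\ge c_0}\lambda(c),$$

and symmetrically on the left. Moreover t⁻¹ ln Σ_j M^{0,t}(j,0) → Λ a.s., so Λ is the maximum Lyapunov exponent.

*Proof.* We first note that short paths cost little. Given K and δ, there is β > 0 such that a.s., for large T, every path of at most 3βT steps in [−KT,KT]² has weight at least e^{−δT}. This follows from (8), a union bound over the O(T³3^{3βT}) paths, and Borel–Cantelli.

(a) Along a ray, ln M is superadditive, and Kingman's theorem [22] gives the limit. Since |c| < 1, any two rays of slope c can be joined at both ends by paths of bounded length. The limit is therefore translation invariant, hence constant. Superadditivity of E ln M gives concavity, and (8) gives Λ < ∞.

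(b) Let n = ⌊βT⌋. Join (j,t) forward to a point of nℤ² lying between 2n and 3n steps later, at most n/2 sites away. Join (i,s) backward in the same way. This loses at most a factor e^{−2δT}.

The segment between the two grid points has slope in (−1,1). The number of such segments is bounded independently of T. By (a) and stationarity, each satisfies ln M ≤ Λ × (duration) + δT with probability tending to 1. Since δ and β can be taken arbitrarily small, (b) follows.

(c) Take T = t and move only the final point. Finitely many rays from the origin are involved, so the convergence is almost sure. The slopes change by O(β), and λ is continuous. The same argument bounds the full sum by Λ, and (a) gives the matching lower bound. ∎

The tangent dynamics also controls finite differences.

**Lemma 4.** Let x and y be real trajectories and z a complex one, all with the same noise. Put u_i^t = u(z_i^t,x_i^t), assumed finite at time s. Then

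$$|x_j^t-y_j^t|\le\sum_i\big[M_x^{s,t}(j,i)\,M_y^{s,t}(j,i)\big]^{1/2}\,|x_i^s-y_i^s|, \tag{9}$$

$$|z_j^t-x_j^t|\le u_j^t\le\sum_iM_x^{s,t}(j,i)\,u_i^s. \tag{10}$$

*Proof.* For (9), iterate (2) and apply Cauchy–Schwarz to the sum over paths. For (10), Cauchy–Schwarz gives |z̃_j − x̃_j|² ≤ (Au)_j (Av)_j, that is, u(z̃_j,x̃_j) ≤ (Au)_j. Now apply (3). The common noise leaves u unchanged. ∎

Finally we define the nonlinear indicators. Let R_Δ(t) be the rightmost site with |x_i^t − y_i^t| > Δ, and set

$$V_+=\lim_{\Delta\to0}\,\limsup_{t\to\infty}\frac{R_\Delta(t)}{t}.$$

Define V₋ symmetrically, and let V = (V₊ − V₋)/2. We put V = 0 if the difference tends uniformly to zero. On a ring, τ₁ is the first time at which max_i|x_i^t − y_i^t| ≤ Δ, and τ_last is the last time at which this inequality fails.

## III. Stochastic synchronization in lattices of Pick maps

**Theorem 1.** Consider any stationary state, and let Λ be its exponent.

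(a) If Λ < 0, it is the only stationary state. For every δ > 0 there are μ, C, L₀ > 0 with the following property. For **any** two initial conditions, on ℤ or on a ring with L ≥ L₀,

$$E|x_i^t-y_i^t|^{\mu}\le Ce^{\mu(\Lambda+\delta)t},\qquad t\ge2. \tag{11}$$

In particular, E τ_last ≤ C ln(L/Δ) for Δ ≤ 1.

(b) If Λ > 0, let x⁰ and y⁰ be independent samples of the state, driven afterwards by the same noise. Then for some Δ > 0,

$$\liminf_{n\to\infty}\frac1n\sum_{t<n}P(|x_0^t-y_0^t|>\Delta)>0.$$

### A. Negative exponent

*Proof of (a).* The hypothesis concerns one state, and we must transfer it to all trajectories. Fix an integer K and put N = KT. Below, "with high probability" means with probability tending to 1 as T → ∞, uniformly in y⁰.

*Step 1: every trajectory approaches the stationary one.* Let y start from an arbitrary y⁰ on ℤ. Let x be a stationary trajectory that shares the noise of y from η³ on and is independent of η¹ and η². We claim that with high probability

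$$|y_i^t-x_i^t|\le e^{\Lambda T/4}\qquad\text{for }T\le t\le N,\ |i|\le3N. \tag{12}$$

Start a complex trajectory at time 2 by adding the imaginary part T⁻⁴ to every entry of y². Only the sites |i| ≤ 4N matter. By Lemma 2, with high probability x and y are bounded by T³ on these sites at time 2, so u ≤ CT¹⁰ there.

Use (10) and Lemma 3(b) with δ = |Λ|/4. They give |z−x| ≤ e^{ΛT/2} throughout the region in (12). By (5) and a union bound over O(T²) points, (12) holds with high probability for the companion ŷ.

Given x and y¹, the configuration y² is a fixed vector plus ση². By Lemma 1(c), replacing ŷ by y changes probabilities by O(T·T⁻²). This proves (12).

*Step 2: a finite-size estimate.* Define

$$Y=\max_{0\le i<N}\sum_jM_y^{1,N+1}(j,i).$$

With high probability r(x̃) ≥ T⁻³ throughout the region in (12). Comparing the sums for q term by term, we get

$$f'(\tilde y)\le(1-T^3e^{\Lambda T/4})^{-2}f'(\tilde x).$$

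Hence M_y^{T,N+1} ≤ 2M_x^{T,N+1} on the relevant paths, and Lemma 3(b) bounds the right side.

By (8), the steps before time T contribute at most e^{C₀T} with high probability, where C₀ does not depend on K. Thus ln Y ≤ ΛN + (C₀ + |Λ| + 2)T. Fixing K large, we obtain

$$\sup_{y^0}P\big(Y>e^{(\Lambda+\delta)N}\big)\to0.$$

Put ω = (ln 4)/δ and μ = ω/N. By (8) and Jensen's inequality, E Y^{2μ} is bounded uniformly in T and y⁰. Cauchy–Schwarz then gives E Y^μ ≤ e^{ω(Λ+δ)} + o(1). We can therefore fix T so large that μ ≤ 1/8 and

$$3\sup_{y^0}E\,Y^\mu\le4e^{\omega(\Lambda+\delta)}=e^{\mu N(\Lambda+2\delta)}. \tag{13}$$

The variable Y involves fewer than 10N consecutive sites. So (13) also holds on rings with L ≥ L₀ = 10N.

*Step 3: iteration.* Cut space into boxes of N sites and time into slabs of N steps. In one slab a path moves by at most one box. The sum of weights over n slabs is therefore at most a sum of 3ⁿ products of n translates of Y, one from each slab.

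Take the power μ term by term, and apply (13) successively by the Markov property. Use (8) for a last incomplete slab. Started from time 2, this gives

$$E\Big[\Big(\sum_jM_y^{2,t}(j,i)\Big)^{\mu}\,\Big|\,\mathcal F_1\Big]\le Ct\,e^{\mu(\Lambda+2\delta)t}$$

for every trajectory y.

Now take any two trajectories with common noise. Their difference at time 2 is f(Ax¹) − f(Ay¹). It is 𝓕₁-measurable and has a bounded μ-th moment. Inserting both bounds in (9), with √(ab) ≤ a + b, proves (11) after renaming δ.

Applied to samples of two stationary states, (11) shows that their laws coincide. Choosing δ < |Λ|, a union bound gives P(τ_last ≥ t) ≤ CLΔ^{−μ}e^{−γt} for some γ > 0. This yields the bound on the mean. ∎

### B. Positive exponent

The idea is that a complex trajectory cannot stay close to x, because its imaginary part would then grow exponentially.

Take a rational c with λ(c) > 0, a time T with cT ∈ ℤ, and κ ∈ (0,1]. Block m consists of the points with mT ≤ t < (m+1)T and |i − cmT| ≤ T+1. Call it *good* if |z−x| ≤ κ at all its points, and *bad* otherwise.

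Let v_m be the value of Im z at (cmT, mT). Let Q_m be the sum of the weights of z over paths from this point to the next one on the ray. Let e^{X_m} be the same sum with q(z̃) replaced by

$$\sum_k\frac{a_k}{(|\tilde x-p_k|+\kappa)^2}.$$

By (7) and the triangle inequality,

$$v_{m+1}\ge Q_mv_m\ \text{ always},\qquad \ln Q_m\ge X_m\ \text{ on good blocks}. \tag{14}$$

The sequence X_m is stationary. It is square integrable, since the modified weights obey the bounds (4). As κ ↓ 0, X₀ increases to ln M_x^{0,T}(cT,0).

*Proof of (b).* By Lemma 3(a) and monotone convergence, we can choose T and κ with E X₀ > 0. Given n, start z from y⁰ with imaginary part n⁻⁴ at every site.

Because y⁰ has a stationary past, Lemma 2 applies to z from time 0 on. It bounds E(ln Q_m)² and gives E ln v_n ≤ C, uniformly in m and n. From (14) and Cauchy–Schwarz,

$$C\ge E\ln v_n\ge-4\ln n+n\,EX_0-C\sum_{m<n}P(\text{block }m\text{ is bad})^{1/2}.$$

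Hence Σ_{m<n} P(block m is bad) ≥ αn for some α > 0 and all large n.

A bad block contains a point with |z−x| > κ. By (5), at that point |ŷ−x| > κ/6 with conditional probability at least ½. Lemma 1(c) lets us replace ŷ by y, at a cost O(1/n) for each of the O(n) points involved. Since (x,y) is translation invariant in space,

$$(2T+3)\sum_{t<nT}P(|x_0^t-y_0^t|>\kappa/6)\ge\alpha n/2-O(1).\qquad∎$$

### C. The propagation velocity

**Theorem 2.** Let x be a stationary state and S a finite nonempty set of sites. Put y⁰ = x⁰ + d with d ∈ ℝ^S. For Lebesgue-almost every d, the following hold a.s.

- If Λ < 0, then max_i|x_i^t − y_i^t| decays exponentially, and V = 0.
- If Λ > 0, then V₋ and V₊ are the end points of the interval {c : λ(c) > 0}. In particular V > 0.

*Proof.* We may assume 0 ∈ S. Start z from x⁰ with imaginary part 1 on S and 0 elsewhere. For its companion, d is a vector of independent Cauchy variables, whose law is equivalent to Lebesgue measure. By Fubini's theorem it suffices to treat y = ŷ.

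*Upper bound.* Suppose Λ > 0, and let c₀ < 1 lie strictly to the right of the interval. By concavity, sup_{c≥c₀} λ(c) < 0. Lemma 3(c) and (10) give |z_i^t − x_i^t| ≤ e^{−γt} for i ≥ c₀t and large t, with γ > 0.

By (5) and Borel–Cantelli, eventually |y_i^t − x_i^t| ≤ e^{−γt/2} on all these sites. Only O(t) of them lie in the light cone. Thus V₊ ≤ c₀, while V₊ ≤ 1 is automatic. The left edge is symmetric. If Λ < 0, the same argument covers all sites.

*Lower bound.* Let c be rational with λ(c) > 0. Let 𝓘_T be the invariant σ-field of the shift by (cT,T). By Lemma 3(a),

$$T^{-1}E[\ln M^{0,T}(cT,0)\mid\mathcal I_T]\to\lambda(c)\quad\text{in }L^1.$$

So a.s. there are T and a rational κ with E[X₀ | 𝓘_T] > 0. For this pair, Birkhoff's theorem gives Σ_{m<n} X_m → ∞.

Every v_m is positive, since the ray lies in the light cone of the origin. If all but finitely many blocks were good, (14) would give v_m → ∞. But v_m ≤ κ on good blocks.

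Hence there is an infinite sequence of points, determined by x, at bounded distance from the ray and with |z−x| > κ. Given x, the probability that |y−x| ≤ Δ at all but finitely many of them is at most 3Δ/κ, by (5) and Fatou's lemma. Letting Δ → 0 shows that V₋ ≤ c ≤ V₊ a.s. ∎

### D. Existence of both phases

**Proposition 1.** Let f be rational as in (1), with at least two poles and a fixed point ζ ∈ ℍ. Let the noise be bounded. For small σ there is a stationary state with Λ > 0. For large σ, Λ ≤ C − 2 ln σ < 0.

An example is f(x) = 2x/(1−x²), which is conjugate to angle doubling and fixes the imaginary unit.

*Proof.* The conditional density of x̃_i^t is at most C/σ, and f′ ≤ Cr⁻². So the first bound in (8) holds with Cσ^{−1/2} in place of C. This gives the claim for large σ.

For small σ, let Φ(z) be the mean of ln f′(Y) when Y has parameter z. The numbers π_k = a_k/|ζ−p_k|² sum to q(ζ) = 1. Strict concavity of the logarithm gives, for almost every x,

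$$\ln f'(x)>2\sum_k\pi_k\big(\ln|\zeta-p_k|-\ln|x-p_k|\big).$$

The right side has mean zero under the Cauchy law with parameter ζ. Hence Φ(ζ) > 0.

Since f is not an automorphism of ℍ, the Schwarz lemma gives |f′(ζ)| < 1. Choose a disc D around ζ on which Φ ≥ Φ₀ > 0, and which f maps into a smaller concentric disc. The disc is convex. For small σ, the trajectory started from z⁰ ≡ ζ therefore stays in D at every site. Its companion satisfies E ln f′((Aŷ^t)_i) ≥ Φ₀ at all times.

By Lemma 2 these logarithms are uniformly integrable. The bound thus passes to a limit of time averages, and then to an ergodic component. In that state, Jensen's inequality over the paths of the random walk A gives Λ ≥ E ln f′(x̃) ≥ Φ₀. ∎

## IV. Exact description of the transition in a chain of tangent maps

We now take f(x) = g tan x, ε = 2/3, and η uniform on [−1,1], with σ a positive multiple of 3π/2. The control parameter is g. Ring sizes are assumed not divisible by 3.

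The variables ση_i/3 are uniform modulo π. The map φ_i ↦ φ_{i−1} + φ_i + φ_{i+1} is a surjective homomorphism of (ℝ/πℤ)^ℤ. It is also one of (ℝ/πℤ)^L, where its determinant is nonzero. It therefore preserves the uniform measure.

It follows that for any trajectory, the phases θ_i^t = Re z̃_i^t mod π, t ≥ 1, are i.i.d. uniform, and θ^t is independent of 𝓕_{t−1}. The tangent dynamics is a directed polymer with i.i.d. weights g/cos²θ. Hence

$$\Lambda=\ln(g/g_c),$$

where −ln g_c is the free energy of the polymer with weights 1/cos²θ. Jensen's inequality gives g_c ≤ 1/4.

**Theorem 3.** Let x⁰ and y⁰ be independent, with i.i.d. standard Cauchy entries.

(a) For t ≥ 1, the error x_i^t − y_i^t is distributed as 2χv_i^t, with χ independent of v. Here v¹ ≡ g tanh 1 and

$$v_i^{t+1}=\frac{g\,\sinh\tilde v_i^t\,\cosh\tilde v_i^t}{\cos^2\theta_i^t+\sinh^2\tilde v_i^t},\qquad\tilde v=Av, \tag{15}$$

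with i.i.d. uniform phases θ_i^t.

(b) If g < g_c, then E τ_last ≤ C ln(L/Δ) for large L and Δ ≤ 1.

(c) If g > g_c, there are Δ, γ > 0 such that P(τ₁ > e^{γL}) → 1 as L → ∞.

For small ṽ, the right side of (15) is

$$\frac{g}{\cos^2\theta}\Big[\tilde v-\Big(\frac1{\cos^2\theta}-\frac23\Big)\tilde v^3+O(\tilde v^5)\Big].$$

It contains diffusion, multiplicative white noise and a saturating cubic term. This is a lattice version of the equation proposed for PT1 [6–9], obtained here exactly from the CML.

*Proof.* Let z start from the imaginary unit at every site. Given the noise, x_i^t and y_i^t are independent with parameter z_i^t. Their difference is then Cauchy with scale 2v_i^t. Equation (15) is the formula for Im(g tan z̃), which proves (a). Part (b) follows from Theorem 1.

For (c), the difference w = y − x is a Markov chain driven by the i.i.d. phases of x:

$$w_i^{t+1}=g\big[\tan(\theta_i^t+\tilde w_i^t)-\tan\theta_i^t\big]. \tag{16}$$

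If w is complex, its imaginary part obeys (15) with the phases θ + Re w̃. These are again i.i.d. uniform, whatever the initial real part. Lemma 1(a) applies to (16) for fixed θ.

*Step 1: growth of a seed.* The function λ is even and concave, so λ(0) = Λ > 0. By continuity λ(c) > 0 for some rational c ∈ (0,1).

Let e^{X_m} now be the sum over paths from (cmT,mT) to (c(m+1)T,(m+1)T), with site weights g/(cos²θ + sinh²κ). The X_m are i.i.d. As in Section III B, fix T and κ with E X₀ > 0.

The right side of (15) is at least gṽ/(cos²θ + sinh²κ) when ṽ ≤ κ. It is always at least g tanh ṽ.

If ṽ ≤ κ wherever these paths collect a weight, then v_{m+1} ≥ e^{X_m}v_m. Otherwise, follow a path from a point with ṽ > κ to the end of the block, using the second bound. This gives v_{m+1} ≥ v_*, for a constant v_* > 0. In either case v_{m+1} ≥ min(e^{X_m}v_m, v_*), and so

$$\ln v_n\ge\min\Big\{\ln v_0+\sum_{m<n}X_m,\ \ \ln v_*+\min_{0\le k<n}\sum_{m=n-k}^{n-1}X_m\Big\}.$$

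The first term tends to +∞. The second is tight, because a random walk with positive drift has a finite minimum.

Thus for every α > 0 there is v̄ > 0 with the following property. For any seed v₀ = h > 0 and all large n, P(v_n ≥ v̄) ≥ 1 − α. The same holds along the ray of slope −c.

*Step 2: spreading of real differences.* Call a site *active* if its w̃ is at distance at least Δ₁ from πℤ. A Cauchy variable of scale at least v̄/3 falls within Δ₁ of πℤ with probability at most CΔ₁(1 + 1/v̄). Choose Δ₁ so that this is at most α.

Condition on the configuration at a time when the origin is active. By (16), the next value at the origin is independent of the other new values. It is distributed as

$$\frac{2g\sin\tilde w}{\cos\tilde w+\cos\varphi},\qquad\varphi\text{ uniform on }[0,2\pi].$$

Its density depends continuously in L¹ on w̃ mod π, which ranges over the compact interval [Δ₁, π−Δ₁]. So for some h > 0, adding hχ changes its law by at most α, uniformly in w̃.

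The modified chain is the companion of a complex one with seed h. Choose n by Step 1, and put ℓ = cnT and N = nT + 1. Both sites ±ℓ are then active N steps later, with conditional probability at least 1 − 5α.

Next choose δ′ so that, with probability at least 1 − α, all phases within 3N sites during these N steps stay δ′ away from π/2. On this event (16) is Lipschitz near w = 0. Take Δ small enough. Then, if max_i|w_i| ≤ Δ at any intermediate time, the sites ±ℓ cannot be active at the end.

We call the block a *success* if the phases satisfy this condition and both sites ±ℓ are active at the end. A success has conditional probability at least 1 − 6α, and it forces max_i|w_i| > Δ throughout the block.

*Step 3: comparison with percolation.* Use the points (jℓ, 1 + mN), with j + m even and 0 ≤ j ≤ L/(2ℓ). Call such a point open if it is inactive or its block is a success.

Given the past, blocks in one row use disjoint phases when their indices differ by more than 12/c. This range does not depend on α. We use two standard results.

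- A family of events with a fixed range of dependence, each having probability close enough to 1, dominates an i.i.d. family of any prescribed density p < 1 [23].
- For p close to 1, oriented site percolation in a strip of width J has an open path through e^{γ′J} rows with probability tending to 1 as J → ∞, for some γ′ > 0. This is given by the contour argument of [24].

In the first row, w̃ is Cauchy with scale 2g tanh 1, and the values are independent once ℓ ≥ 5. For small Δ₁, each of these sites is active with probability as close to 1 as we wish.

Take α small and apply the first result row by row. With probability tending to 1, there is an open path of exponential length that starts at an active point. All its points are active and all its blocks are successes. Finally, max_i|w_i⁰| > Δ with probability tending to 1. This proves (c). ∎

## V. Concluding remarks

For lattices of Pick maps, the link between Λ and V observed in [5] is a theorem. The criterion is both necessary and sufficient when Λ ≠ 0, and the two front velocities are those of the linearized dynamics. In the tangent chain we also obtain the multiplicative-noise equation and the change from logarithmic to exponential times at a single threshold.

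PT2 is usually attributed to discontinuities or very steep branches. Our maps have poles, yet they never show it. What excludes it is inequality (3), together with the convexity of u under diffusive averaging. The pair plays the role that the Kolmogorov–Petrovsky–Piskunov condition plays for reaction fronts.

Several questions remain open. We have not treated Λ = 0 or computed critical exponents, so (15) does not by itself prove KPZ scaling. For rational maps we have not shown that Λ changes sign only once as σ grows. The exponential lower bound on τ₁ is proved only for the tangent chain. Finally, the maps simulated in [5] are not Pick maps, and the directed-percolation character of their PT2 still rests on numerical and heuristic evidence.
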